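# Absence of a Decoupled Spin Liquid in a Two Dimensional Quantum Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the spatially anisotropic square lattice Heisenberg antiferromagnet is studied by means of the Lee–Yang theorem, Ward identities and reflection positivity. For half-odd-integer spin and every $J_y/J_x$ we prove power law lower bounds on the spin correlations, with exponent 4 in space-time. For every $J_y>0$ the correlation length across the chains is infinite, so the chains never decouple. For spin 1, the Haldane gap leads instead to a short range phase at finite anisotropy. Néel order at weak interchain coupling is not proved.

---

Two dimensional (2D) antiferromagnets with a liquid ground state have been sought ever since Anderson's resonating valence bond proposal [1]. Most candidates rely on frustration. An exception is the $S=1/2$ square lattice with unequal couplings along the two axes. Using spin-wave theory and exact diagonalization, Parola, Sorella and Zhong [2] found signs that its Néel order is lost below $J_y/J_x\approx0.1$. They argued that the resulting phase is gapless, and that at long wavelengths it behaves as a set of independent chains.

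In this Letter we prove a quantitative form of the first property at all anisotropies, and we exclude decoupling at every nonzero interchain coupling. We consider spins $S$ on an $L\times L$ torus, $L$ even, with

$$H=\sum_{\langle uv\rangle}J_{uv}\,{\bf S}_u\cdot{\bf S}_v ,\tag{1}$$

where $J_{uv}=1$ along $\hat x$ (the chains) and $J_{uv}=\alpha\in[0,1]$ along $\hat y$.

Series expansions, chain mean field theory and Monte Carlo simulations have since indicated that the $S=1/2$ model orders for all $\alpha>0$ [3–5], but this has not been proved. Infrared bounds [6] establish order at $\alpha=1$ for $S\ge1$ [7] and, with computer assistance, for $S=1/2$ [8]. They give no order as $\alpha\to0$. There the known constraint is the Lieb–Schultz–Mattis theorem [9,10], which provides a low lying state on clusters of odd width. That state may be a singlet, so the theorem allows dimerized or topological phases with exponentially decaying spin correlations. In one dimension, Aizenman and Nachtergaele [11] proved slow decay unless the chain dimerizes. We know of no earlier power law lower bound for the 2D model at general $\alpha$.

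Our results concern the imaginary time correlation function

$$G(u,\tau)=(-1)^{u_x+u_y}\,\frac{\langle\mathcal T\,{\bf S}_u(\tau)\cdot{\bf S}_0(0)\rangle}{S(S+1)} ,\tag{2}$$

which obeys $G\le1$ and, as shown below, $G\geq0$. The ground state function is obtained by letting the inverse temperature $\beta\to\infty$, and then $L\to\infty$ along any convergent subsequence. Such subsequences exist because $G$ is bounded and uniformly Lipschitz in $\tau$. To the box $B\times[-T,T]$, with $B=\{|u_x|\le R,\ |u_y|\le W\}$, we associate

$$\Phi=S(S+1)\Big\{\sum_{\substack{\langle uv\rangle\\ u\in B,\,v\notin B}}J_{uv}\int_{-T}^{T}\!d\tau\,\big[\sqrt{G(u,\tau)}+\sqrt{G(v,\tau)}\big]+4\sum_{u\in B}\sqrt{G(u,T)}\Big\}.\tag{3}$$

**Theorem.** *Let $S$ be half-odd-integer and let $r$ denote a positive odd integer. The ground state function has the following properties.*

*(i) For all $\alpha\in[0,1]$ and every box, $\Phi\ge1$. In particular,*

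$$\sqrt{G(r\hat x,0)}+\alpha\sqrt{G(r\hat y,0)}+\sqrt{G(0,r)}\ \ge\ \frac1{4S(S+1)(2r+1)^2}.\tag{4}$$

*(ii) At equal times, $\max\{G(r\hat x,0),G(r\hat y,0)\}\ge c\,r^{-10}$, with $c>0$ depending only on $S$.*

*(iii) For every $\alpha>0$, $\lim_{r\to\infty}r^{-1}\ln G(r\hat y,0)=0$.*

*By contrast:*

*(iv) If the spin $S$ chain has a unique ground state and a uniform gap on long even rings, there is an $\alpha_0>0$ such that $G$ decays exponentially in space and time for $\alpha\le\alpha_0$.*

The hypothesis of (iv) has been established for $S=1$ [12]. To prove (i) we show that $\Phi<1$ for a single box makes the nonlinear staggered susceptibility finite, and then that this susceptibility must diverge. We work at first with finite $L$ and $\beta$. The constants $c,C$ never depend on $L$ or $\beta$.

We begin with a bound on the four point function. Rotating one sublattice by $\pi$ about the second spin axis turns (1) into

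$$\tilde H=-\sum_{\langle uv\rangle}J_{uv}\,(S^1_uS^1_v-S^2_uS^2_v+S^3_uS^3_v).\tag{5}$$

Put $\kappa=2S(S+1)/3$ and $b^\dagger=(S^3+iS^1)/\sqrt\kappa$. Then $[S^2,b^\dagger]=b^\dagger$, $[b^\dagger,b]=2S^2/\kappa$, and $\sum_uS^2_u$ is conserved. For space-time points $X,Y$ we have $\langle\mathcal T\,b^\dagger(X)b(Y)\rangle=G(X-Y)=G(Y-X)$.

Represent each spin as the symmetric subspace of $2S$ qubits. Call an operator $O$ on qubits *Lee–Yang* (LY) if $\sum O_{\sigma\sigma'}z^\sigma w^{\sigma'}\neq0$ whenever all $|z_a|,|w_a|<1$, where $\sigma_a=0$ means spin up. We use the theorem of Asano and of Suzuki and Fisher [13] in the following form.

- The two-qubit operators $\exp[t(S^1_aS^1_b\pm S^2_aS^2_b+S^3_aS^3_b)]$, $t\ge0$, are LY.
- If $O_1,\dots,O_n$ are LY and ${\rm Re}\,\eta_j>0$, then ${\rm Tr}\prod_j\big(O_je^{\eta_j\sum S^3}\big)\ne0$.

Both $e^{-t\tilde H}$ and the projector on spin $S$ are limits of products of these two-qubit operators, up to normalization. By Hurwitz's theorem, a limit of such traces which depends analytically on some parameters vanishes either nowhere or identically.

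The operators $1+\lambda b^\dagger$ and $1+\lambda b$ are LY when ${\rm Re}\,\lambda>0$. Indeed, their polynomials are

$$\prod_a(1+z_aw_a)\Big[1+\frac{\lambda}{2\sqrt\kappa}\sum_a\rho(z_a,w_a)\Big],\qquad \rho(z,w)=\frac{1-zw\pm i(z+w)}{1+zw}.$$

One finds $|1+zw|^2\,{\rm Re}\,\rho\ge(1-|z|)(1-|w|)(1-|zw|)>0$, and the product of two numbers with positive real part cannot be $-1$.

Now insert $1+\lambda_jb^\dagger(X_j)$ for $j=1,2$ and $1+\lambda_jb(X_j)$ for $j=3,4$ in the thermal average. Operators at equal times may be ordered in any way. It follows that

$$P=1+\sum_{i=1,2}\ \sum_{j=3,4}G_{ij}\lambda_i\lambda_j+F\lambda_1\lambda_2\lambda_3\lambda_4$$

has no zero with all ${\rm Re}\,\lambda_j>0$. Here $G_{ij}=G(X_i-X_j)$ and $F=\langle\mathcal T\,b^\dagger(X_1)b^\dagger(X_2)b(X_3)b(X_4)\rangle$. The number $F$ is real, because complex conjugation and the $\pi$ rotation about axis 3 both exchange $b$ with $b^\dagger$. Letting $\lambda_2,\lambda_4\to0$ shows that $G\ge0$.

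Next let $\lambda_3\to is$ and $\lambda_4\to it$ with $s,t$ real, and write $\zeta_j=i\lambda_j$, $A_i=G_{i3}s+G_{i4}t$. Then $P=1+A_1\zeta_1+A_2\zeta_2+Fst\,\zeta_1\zeta_2$ has no zero with $\zeta_1$ and $\zeta_2$ both in the upper half plane. At a zero,

$${\rm Im}\,\zeta_2=(Fst-A_1A_2)\,{\rm Im}\,\zeta_1/|A_2+Fst\,\zeta_1|^2 .$$

Hence $A_1A_2\ge Fst$, which is the simplest case of Brändén's criterion for stable polynomials [14]. Since this quadratic form inequality holds for all $s,t$, we obtain

$$\big|F-G_{13}G_{24}-G_{14}G_{23}\big|\le2\sqrt{G_{13}G_{24}G_{14}G_{23}} .\tag{6}$$

Equation (6) gives a finite size criterion of the type introduced by Simon [15]. We derive it from a local Ward identity, as Aizenman and Simon did for classical spins [16]. For the quantum XY model an inequality linear in $G$ has recently been obtained by a different method [17], which does not reach the Heisenberg point.

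Take the torus larger than the box, and define $\|(u,\tau)\|=\max\{|u_x|/(R+1),\,|u_y|/(W+1),\,|\tau|/T\}$ with periodic distances. Let $\|Y\|>1$. The charge $Q=\sum_{u\in B}S^2_u$ satisfies

$$Q=\frac\kappa2\sum_{u\in B}(b_u^\dagger b_u-b_ub_u^\dagger),\qquad[\tilde H,Q]=\frac\kappa2\sum_{u\in B,\,v\notin B}J_{uv}(b^\dagger_ub_v-b_ub^\dagger_v).\tag{7}$$

On $[-T,T]$ the function $K(\tau)=\langle\mathcal T\,Q(\tau)b^\dagger(0)b(Y)\rangle$ has a single jump, of size $G(Y)$, at $\tau=0$. Thus $G(Y)=K(T)-K(-T)-\int K'd\tau$, where $K'$ is the regular part of the derivative. By (7), the right side is composed of the quantities

$$I(U,V)=\big\langle\mathcal T\,[b^\dagger(U)b(V)-b(U)b^\dagger(V)]\,b^\dagger(0)b(Y)\big\rangle .$$

The points $U,V$ are the ends of a boundary bond or, in $K(\pm T)$, the same site at two infinitesimally close times.

Apply (6) to both parts of $I$. The Wick terms $G(U-V)G(Y)$ cancel. Let $M$ be the supremum of $G(Y')$ over $\|Y'-Y\|\le1$. Using $G\le1$, what remains obeys

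$$|I|\le M[G(U)+G(V)]+2M[\sqrt{G(U)}+\sqrt{G(V)}]\le3M[\sqrt{G(U)}+\sqrt{G(V)}].$$

Since $3\kappa/2=S(S+1)$, summing over the boundary gives $G(Y)\le\Phi M$. If $\Phi<1$, iteration yields

$$G(Y)\le\Phi^{\,n}\quad\text{for }\|Y\|>n .\tag{8}$$

In that case $\Gamma=\sum_u\int d\tau\sqrt{G(u,\tau)}$ is bounded in terms of the box and of $1-\Phi$ alone.

Let $Z_+(h)$ be the partition function in a staggered field $h$, which adds $-h\sum S^3_u$ to (5). Define the nonlinear susceptibility $\chi_3=|\partial_h^4\ln Z_+(0)|/\beta L^2$. It is the space-time integral of the truncated four point function of $S^3=\sqrt\kappa\,(b+b^\dagger)/2$. By (6), this function is at most $\kappa^2/4$ times a sum of three terms, each a product of $\sqrt G$ around a cycle through the four points. Bounding one factor by 1, we get

$$\chi_3\le\tfrac34\kappa^2\,\Gamma^3 .\tag{9}$$

We now show that $\chi_3$ diverges for half-odd-integer spin. The idea is to force a zero mode by a choice of boundary conditions. It is borrowed from the Vafa–Witten bound on Dirac eigenvalues [18] and from twisted boundary proofs of the Lieb–Schultz–Mattis theorem [19].

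The hamiltonian (5) is invariant under all translations, so it can also be placed on an $\ell\times\ell$ torus with $\ell$ *odd*. On this torus let

$$Z_-(h)={\rm Tr}\,\big[(-1)^{\mathcal N}e^{-\ell(\tilde H-h\sum S^3_u)}\big],\qquad\mathcal N=\sum_u(S-S^3_u).\tag{10}$$

The $\pi$ rotation about axis 1 preserves $\tilde H$, reverses $h$, and sends $\mathcal N$ to $2S\ell^2-\mathcal N$. Because $2S\ell^2$ is odd, $Z_-$ is an odd function of $h$, whereas $Z_+$ is even. We compare $Z_-$ with $Z_+$ for even $L\ge\ell$ and integer $\beta\ge\ell$.

Neither function vanishes identically, as the expansion below shows. The sign in (10) only adds $i\pi$ to one $\eta_j$, so both functions have purely imaginary zeros. They are entire and of exponential type. Hadamard's theorem therefore gives

$$Z_\pm={\rm const}\cdot h^{k_\pm}\prod_j(1+h^2/\theta_j^2),$$

with real $\theta_j$ (different for the two signs), $k_+=0$ and $k_-\ge1$.

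Let $\Omega_+=\beta L^2$ and $\Omega_-=\ell^3$. The magnetizations $m_\pm=Z_\pm'/\Omega_\pm Z_\pm$ have positive real part for ${\rm Re}\,h>0$. For real $h>0$,

$$D_\pm\equiv\frac{m_\pm(h)}h-\frac{m_\pm(2h)}{2h}=\frac1{\Omega_\pm}\Big[\frac{3k_\pm}{4h^2}+\sum_j\frac{6h^2}{(h^2+\theta_j^2)(4h^2+\theta_j^2)}\Big].$$

As $\chi_3=12\sum_j\theta_j^{-4}/\Omega_+$, this implies

$$D_+\le\tfrac12\chi_3h^2,\qquad D_-\ge\frac3{4\ell^3h^2}.\tag{11}$$

At large field the two magnetizations are close, by a standard polymer expansion [20]. Up to a constant, the hamiltonian is $h\mathcal N+\tilde H$. Cut the time axis into slices of length $\delta$, with $1/\delta$ an integer. In each slice, expand in powers of $\tilde H$ and group the terms by the set of bonds that occur. Between slices, project each site either on $S^3=S$ or on the complementary, excited, subspace.

A bond that occurs in a slice costs a factor $O(\delta)$. An excited site touched by no such bond costs $e^{-\delta{\rm Re}\,h}$, and an untouched unexcited site gives 1. The trace thus becomes a gas of connected space-time polymers. Their weights decay exponentially with size, at any prescribed rate, if $\delta$ is small and ${\rm Re}\,h$ is then taken large. The cluster expansion of the logarithm therefore converges.

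Each bond term changes $\mathcal N$ by $0$ or $\pm2$. A polymer that does not wind around the time axis thus has even $\mathcal N$ at all times and does not feel the sign in (10). Clusters of size below $c\ell$ give the same contribution per unit volume to $\ln Z_+$ and $\ln Z_-$, and larger clusters give $O(e^{-c\ell})$. By Cauchy's formula there is an $h_1$ such that $|m_+-m_-|\le Ce^{-c\ell}$ for ${\rm Re}\,h\ge h_1$.

The absence of zeros carries this estimate to small fields, much as in Refs. [21,22]. The function $(1+m_+)^{-1}-(1+m_-)^{-1}$ is analytic and bounded by 2 for ${\rm Re}\,h>0$, and it is at most $Ce^{-c\ell}$ on ${\rm Re}\,h=h_1$. The three lines theorem bounds it by $Ce^{-c\ell h/h_1}$ for $0<h<h_1$.

Choose $h=a\ell^{-1}\ln\ell$ with $a$ a large constant. Since $0\le m_+\le S$, we get $|m_+-m_-|\le\ell^{-4}$ at both $h$ and $2h$ when $\ell$ is large. Then $D_+\ge1/(2\ell^3h^2)$, and (11) gives

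$$\chi_3\ge c\,\ell/\ln^4\ell\qquad(L,\beta\ge\ell).\tag{12}$$

Suppose the ground state function had $\Phi<1$ for some box. Then $\Phi$ would stay bounded away from 1 for all large $L$ in the subsequence and sufficiently large $\beta$. Equations (8) and (9) would contradict (12). Hence $\Phi\ge1$.

To obtain pointwise bounds we use reflection positivity [6,23]. Across any line that bisects bonds, (5) couples the real matrices $S^1,iS^2,S^3$ ferromagnetically to their mirror images. Consequently the kernel $G((x-x',y+y'-1),\tau-\tau')$ is positive semidefinite on $y,y'\ge1$, and likewise with the two axes exchanged. For a real test function $f(x,\tau)$, or a point mass, define

$$g_f(y)=\sum_{x,x'}\iint d\tau\,d\tau'\,f(x,\tau)f(x',\tau')\,G((x-x',y),\tau-\tau').$$

For $y\geq1$ this is a bounded moment sequence, so

$$g_f(y)=\int_{-1}^1\lambda^{y-1}d\mu_f(\lambda),\qquad\mu_f\ge0.\tag{13}$$

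Thus $G(r\hat y,0)$ decreases along odd $r$. The Schwarz inequality then gives, as in Ref. [24],

$$G(u,\tau)\le G(r\hat y,0)\ \text{ if }|u_y|\ge r,\qquad G(u,\tau)\le G(r\hat x,0)\ \text{ if }|u_x|\ge r.\tag{14}$$

Also $G(u,\tau)\le G(0,\tau)$, by the Schwarz inequality in Hilbert space. Inserting these bounds in (3) with $R=W=T=r$ gives (4) and completes the proof of (i).

We shall also need the infrared bound [6,7] on the Fourier transform of $G$. On every even torus, for $k\neq0$,

$$0\le\hat G(k,\omega)\le\hat G(k,0)\le\frac C{(1-\cos k_x)+\alpha(1-\cos k_y)}.\tag{15}$$

The middle inequality follows from the spectral representation. We apply (15) only to test functions of zero spatial sum, so its consequences survive the limit $L\to\infty$.

To prove (ii), let $\gamma$ be the maximum in that statement and take $R=W=r$. By (14), the spatial faces contribute at most $1/2$ to $\Phi$ as long as $T\le T_0=c/(r\sqrt\gamma)$. For these $T$, (i) and the Schwarz inequality give $(2r+1)^2\sum_{u\in B}G(u,T)\ge c$.

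Let $\varphi$ be the indicator of the square $|u_x|,|u_y|\le2r$ minus its translate by $5r\hat x$. The function $p(\tau)=\sum_{u,v}\varphi(u)\varphi(v)G(u-v,\tau)$ is nonnegative. By the preceding bound and (14), it satisfies $p(\tau)\ge c-Cr^4\gamma$ for $0<\tau\le T_0$. On the other hand, $|1-e^{5irk_x}|^2\le50r^2(1-\cos k_x)$, so (15) gives $\int p\,d\tau\le Cr^4$. Hence either $\gamma\ge cr^{-4}$ or $T_0\le Cr^4$. Both alternatives imply (ii).

We turn to the decoupling of the chains. Let $\alpha>0$. By (13) the limit in (iii) exists in $[-\infty,0]$. If it were negative, (14) would give

$$G(u,\tau)\le Cq^{|u_y|}\tag{16}$$

for some $q<1$, uniformly in $u_x$ and $\tau$. Every $\mu_f$ would then be supported in $[-q,q]$. Therefore $g_f(y)\le q^{y-1}g_f(1)\le q^{y-1}g_f(0)$ for $y\ge1$.

Applying (15) to the test function $f\cdot(\delta_{y,0}-\delta_{y,2})$ gives $g_f(0)-g_f(2)\le C\|f\|_2^2/\alpha$. Combining the two bounds,

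$$g_f(0)\le\frac{C\|f\|_2^2}{\alpha(1-q)} .$$

Let $f$ be the indicator of a growing square in the $(x,\tau)$ plane, and sum over $y$. Since $G\ge0$, we find that $\chi=\sum_u\int d\tau\,G(u,\tau)$ is finite.

Now apply (i) to thin boxes, with $T\in[R,R+1]$ and $W=\lceil a\ln R\rceil$. By (16), the two faces normal to $\hat y$ contribute $O(R^2q^{W/2})$, which tends to zero if $a$ is large. The other four faces have total area $O(R\ln R)$. By the Schwarz inequality, the integral of $G$ over them is at least $c/(R\ln R)$.

Average over $T$ and sum over large $R$. Each space-time point is counted a bounded number of times, so

$$\chi\ge c\sum_R\frac1{R\ln R}=\infty .$$

This contradiction proves (iii).

For (iv) we note that (6) and (8) hold for every spin. At $\alpha=0$, the gap and the clustering theorem [25] make $G$ decay exponentially in space and time, uniformly in $L$. We can therefore fix a box with $\Phi<1/3$ for all large $L$ and sufficiently large $\beta$.

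By rotation invariance, the four point function of the staggered spins has three independent components, one for each pairing of the points. The three placements of $b^\dagger b^\dagger bb$ measure their pairwise sums. So (6) bounds the deviation of every component from Wick's rule by a constant times the three cycle products used in (9).

The derivative $\partial_\alpha G(Y)$ is a truncated correlation of the spins at $0$ and $Y$ with the interchain bonds $(U,V)$, summed over space-time. The pairing $G(Y)G(U-V)$ is removed by the truncation. Every remaining term contains a factor $\sqrt{G(U)}$ or $\sqrt{G(V)}$. Thus $|\partial_\alpha G|\le C\Gamma$.

Let $\alpha'$ be the first coupling, if any, at which $\Phi$ reaches $2/3$. On $[0,\alpha']$, Eq. (8) bounds $\Gamma$ by a constant, so $\Phi$ changes by at most $C\sqrt{\alpha'}$. Hence $\alpha'\ge\alpha_0>0$ independently of $L$ and $\beta$, and (8) gives (iv).

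These results show that the anisotropic phase diagram depends on the parity of $2S$, a possibility raised in Ref. [2]. For $S=1$, statement (iv) together with Refs. [7,12] shows that anisotropy does drive a transition from Néel order to a short range phase. For $S=1/2,3/2,\dots$ there is no phase with exponentially decaying spin correlations at any anisotropy, whether dimerized or liquid. By (4), the correlations cannot be $o(r^{-4})$ along all three axes, $r^{-4}$ being the decay of a bilinear of free Dirac spinons. By (iii), there is also no phase of decoupled chains, understood as a phase with a finite correlation length across the chains.

We have not shown that the critical anisotropy for Néel order vanishes, as the numerical evidence suggests, and we have not bounded the spin velocity ratio studied in Ref. [2]. If a disordered interval exists at small $\alpha>0$, it must be a critical phase whose correlations extend across arbitrarily many chains.

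---

[1] P. W. Anderson, Mater. Res. Bull. **8**, 153 (1973).

[2] A. Parola, S. Sorella and Q. F. Zhong, Phys. Rev. Lett. **71**, 4393 (1993); cond-mat/9308002.

[3] I. Affleck, M. P. Gelfand and R. R. P. Singh, J. Phys. A **27**, 7313 (1994).

[4] H. J. Schulz, Phys. Rev. Lett. **77**, 2790 (1996).

[5] A. W. Sandvik, Phys. Rev. Lett. **83**, 3069 (1999).

[6] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[7] E. J. Neves and J. F. Perez, Phys. Lett. A **114**, 331 (1986); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[8] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[9] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[10] M. B. Hastings, Phys. Rev. B **69**, 104431 (2004); B. Nachtergaele and R. Sims, Commun. Math. Phys. **276**, 437 (2007).

[11] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

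[12] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math. The proof is computer assisted.

[13] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971). For the operator formulation see B. Wong, S. Bravyi, D. Gosset and Y. Liu, *Lee-Yang tensors and Hamiltonian complexity*, preprint (2026).

[14] P. Brändén, Adv. Math. **216**, 302 (2007).

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[16] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[17] L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.

[18] C. Vafa and E. Witten, Commun. Math. Phys. **95**, 257 (1984).

[19] Y. Yao and M. Oshikawa, Phys. Rev. Lett. **126**, 217201 (2021).

[20] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); T. Kennedy and H. Tasaki, *ibid.* **147**, 431 (1992).

[21] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

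[22] C. Rayudu and J. Takahashi, arXiv:2607.10765.

[23] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[24] B. Lees and L. Taggi, J. Stat. Phys. **183**, 38 (2021).

[25] B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006); M. B. Hastings and T. Koma, *ibid.* **265**, 781 (2006).
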